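\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\wh}{\widehat}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\const}{\operatorname{const}}

\begin{document}

\title{The discrete Hermite kernel and the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Borodin and Olshanski: at the critical
edge, the poissonized Schur--Weyl measure on partitions converges to the
determinantal process with the discrete Hermite kernel. Up to a fixed factor,
the generating function of the prelimit kernel is a value of a Poisson
distribution function. The theorem then follows from the central limit theorem
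for a single Poisson variable. Neither spectral theory nor asymptotics of
orthogonal polynomials is needed.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns a question of Biane about the random partitions that come
from the Schur--Weyl decomposition of $(\mathbb C^N)^{\otimes n}$. Their limit
shape, found in \cite{Bi}, changes its behavior at one endpoint when $n/N^2$
crosses the value $1$, and Biane asked what the diagram looks like near that
endpoint in the critical regime. Borodin and Olshanski \cite{BO1} gave the
answer for the poissonized model, in which $n$ is a Poisson variable with mean
$\nu$.

In the coordinates $x_i=\lambda_i+N-i$, the poissonized model is the
\emph{Charlier ensemble}. This is the random $N$-point subset $X$ of
$\Z_+=\{0,1,2,\dots\}$ with the law
\begin{equation}\label{law}
\Prob\{X=\{x_1,\dots,x_N\}\}
=\const\cdot\prod_{i=1}^N\frac{(\nu/N)^{x_i}}{x_i!}
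\prod_{1\le i<j\le N}(x_i-x_j)^2.
\end{equation}

Our aim is an elementary proof of their result (see Theorem \ref{main} and
Proposition \ref{forms} below).

\begin{theorem*}[Borodin--Olshanski]
Let $s\in\R$ and $\nu=N^2+(s+o(1))N^{3/2}$. Then the law of $X$ has a weak
limit as $N\to\infty$ among probability measures on $2^{\Z_+}$. If $Y$ has the
limit law and $y_1,\dots,y_k\in\Z_+$ are distinct, then
\[
\Prob\{Y\supset\{y_1,\dots,y_k\}\}=\det[K_s(y_i,y_j)]_{i,j=1}^k .
\]
Here, with $r=s/\sqrt2$ and $H_x$ the Hermite polynomial of degree $x$,
\begin{align}
K_s(x,y)&=(\pi x!y!2^{x+y})^{-1/2}
\int_r^{+\infty}e^{-t^2}H_x(t)H_y(t)\,dt\label{K1}\\
&=(\pi x!y!2^{x+y})^{-1/2}\,e^{-r^2}\,
\frac{xH_{x-1}(r)H_y(r)-yH_x(r)H_{y-1}(r)}{x-y}\label{K2}\\
&=(4\pi x!y!2^{x+y})^{-1/2}\,e^{-r^2}\,
\frac{H_x(r)H_{y+1}(r)-H_{x+1}(r)H_y(r)}{x-y},\label{K3}
\end{align}
the last two expressions being for $x\ne y$.
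\end{theorem*}

The arXiv text of \cite{BO1} has \eqref{K3} with the opposite sign. This is a
misprint, as the case $(x,y)=(1,0)$ shows. The sign above agrees with
\cite[\S3.2]{BO2}.

The proof in \cite{BO1} realizes the Charlier kernel and $K_s$ as spectral
projections of unbounded Jacobi matrices. It draws on the theory of the moment
problem for essential self-adjointness and completeness, and then on two
theorems about strong resolvent convergence. The same method is used in
\cite{BO2}. Another route, mentioned in \cite{BO1}, goes through asymptotics of
Laguerre polynomials. For a related family of measures, the limit $K_s$ is
derived from a double contour integral in \cite{BNNS}.

We work instead with the generating function of a kernel $A$ on
$\Z_+\times\Z_+$,
\[
\wh A(z,w)=\sum_{x,y\ge0}A(x,y)\frac{z^xw^y}{\sqrt{x!\,y!}},\qquad z,w\in\R.
\]
For the Charlier kernel and for $K_s$ it equals, respectively,
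\begin{equation}\label{idea}
e^{zw}\,\Prob\{\xi<N\}\qquad\text{and}\qquad e^{zw}\,\Phi(z+w-s),
\end{equation}
where $\xi$ is a Poisson variable with mean
$(\sqrt{\nu/N}-z)(\sqrt{\nu/N}-w)$ and $\Phi$ is the standard normal
distribution function. The first expression tends to the second by the central
limit theorem. Since the Charlier kernel is bounded by $1$, the coefficients
converge too, and no error estimate is required.

The ingredients are classical. The determinantal structure of the Charlier
ensemble can be found in \cite{Jo}, and the generating series of the Charlier
and Hermite polynomials in \cite[\S\S1.12--1.13]{KS}. The limit transition
\eqref{idea} is familiar from another problem: it is the edge limit of the
complex Ginibre kernel \cite{FH}, at real arguments. For the use of the normal
approximation to the Poisson law in that problem, and for the link between the
edge kernel and Hermite polynomials on a half-line through the Bargmann
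transform, see \cite{HH}, \cite{AKM}, \cite[\S3]{MR}. What we add is the
reduction of the theorem of \cite{BO1} to this scalar limit, which we have not
seen elsewhere. No result of these papers is assumed below.

\section{Preliminaries}

We recall three standard facts, with proofs. The \emph{correlation functions}
of a random set $X\subset\Z_+$ are the probabilities
$\Prob\{X\supset\{y_1,\dots,y_k\}\}$, where the $y_i$ are distinct. If they
equal $\det[K(y_i,y_j)]$, one calls $X$ \emph{determinantal} with kernel $K$.

First, if the correlation functions of random sets $X_N$ converge pointwise,
then the laws of $X_N$ converge weakly to a probability measure on $2^{\Z_+}$
with the limit correlation functions. Indeed, by inclusion--exclusion the law
of $X_N\cap S$ converges for each finite $S$. The limits are consistent, so
they define a measure by Kolmogorov's extension theorem. The convergence is
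weak because functions of finitely many sites are dense in $C(2^{\Z_+})$.

\begin{lemma}\label{det}
Let $f_0,\dots,f_{N-1}$ be real orthonormal functions in $\ell^2(\Z_+)$, and
let $X$ be a random $N$-point set with
$\Prob\{X=\{x_1,\dots,x_N\}\}=c\,(\det[f_m(x_i)])^2$ for a constant $c$. Then
$X$ is determinantal with kernel $K(x,y)=\sum_{m<N}f_m(x)f_m(y)$, and
$|K(x,y)|\le1$.
\end{lemma}

\begin{proof}
Let $F$ be the matrix with columns $f_m$. Since $F^TF=1$, the matrix $K=FF^T$
is an orthogonal projection, which gives the bound. Let $g$ be a function
supported on $\{y_1,\dots,y_k\}$, viewed also as a diagonal matrix. The
Cauchy--Binet formula and the identity $\det(1+AB)=\det(1+BA)$ give
\[
\mathbb E\prod_{x\in X}(1+g(x))=c\det\bigl(F^T(1+g)F\bigr)
=c\det[\delta_{ij}+g(y_i)K(y_i,y_j)]_{i,j=1}^k .
\]
The case $g=0$ shows that $c=1$. Now compare the coefficients of
$g(y_1)\cdots g(y_k)$.
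\end{proof}

\begin{lemma}\label{cont}
Let $A_N$ be real kernels with $|A_N(x,y)|\le1$, and let $A$ be a kernel whose
series $\wh A$ converges absolutely on $\R^2$. If $\wh A_N\to\wh A$ pointwise
on $\R^2$, then $A_N(x,y)\to A(x,y)$ for all $x,y$.
\end{lemma}

\begin{proof}
The cube $[-1,1]^{\Z_+\times\Z_+}$ is sequentially compact, so it is enough to
show that every subsequential limit $B$ equals $A$. As
$\sum_x|z|^x/\sqrt{x!}<\infty$ for all $z$, dominated convergence gives
$\wh B=\wh A$. A power series determines its coefficients, so $B=A$.
\end{proof}

\section{The discrete Hermite kernel}

Let $\gamma(t)=\Phi'(t)=(2\pi)^{-1/2}e^{-t^2/2}$ and
$h_x(t)=(2^xx!)^{-1/2}H_x(t/\sqrt2)$. We take \eqref{K1} as the definition of
$K_s$. After a change of variable it reads
\[
K_s(x,y)=\int_s^{+\infty}h_x(t)h_y(t)\gamma(t)\,dt .
\]
The defining series $\sum_xH_x(t)v^x/x!=e^{2tv-v^2}$ of the Hermite polynomials
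becomes $\sum_xh_x(t)z^x/\sqrt{x!}=e^{tz-z^2/2}$. Multiplying two such series
and completing the square, we get
\begin{equation}\label{square}
\sum_{x,y\ge0}h_x(t)h_y(t)\gamma(t)\frac{z^xw^y}{\sqrt{x!\,y!}}
=e^{zw}\,\gamma(z+w-t).
\end{equation}

\begin{lemma}\label{herm}
The series $\wh K_s$ converges absolutely on $\R^2$, and
\[
\wh K_s(z,w)=e^{zw}\,\Phi(z+w-s).
\]
\end{lemma}

\begin{proof}
Integrate \eqref{square} term by term over $t\ge s$. This is allowed because
the sum of the absolute values of the terms is at most
$e^{|tz|+|tw|+(z^2+w^2)/2}\gamma(t)$, an integrable function of $t$.
\end{proof}

\begin{proposition}\label{forms}
Formulas \eqref{K2} and \eqref{K3} hold for $x\ne y$.
\end{proposition}

\begin{proof}
The operator $z\partial_z-w\partial_w$ multiplies $z^xw^y$ by $x-y$. By Lemma
\ref{herm}, it takes $\wh K_s$ to $(z-w)e^{zw}\gamma(z+w-s)$. Expanding this by
\eqref{square} with $t=s$ gives
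\[
(x-y)K_s(x,y)
=\gamma(s)\bigl(\sqrt x\,h_{x-1}(s)h_y(s)-\sqrt y\,h_x(s)h_{y-1}(s)\bigr),
\]
where terms with index $-1$ are zero. This is \eqref{K2}. Substituting the
recurrence $xH_{x-1}(r)=rH_x(r)-\frac12H_{x+1}(r)$, and the same one for $y$,
we obtain \eqref{K3}.
\end{proof}

\section{Proof of the limit theorem}

\begin{theorem}\label{main}
If $\nu=N^2+(s+o(1))N^{3/2}$, then the Charlier ensemble \eqref{law} converges
in law, as $N\to\infty$, to a determinantal process with kernel $K_s$.
\end{theorem}

\begin{proof}
Put $a=\sqrt{\nu/N}$. We first compute the generating function of the
correlation kernel for fixed $N$ and $a$, and then pass to the limit.

\begin{lemma}\label{charlier}
The ensemble \eqref{law} is determinantal with a kernel $K_{N,a}$ such that
$|K_{N,a}(x,y)|\le1$ and
\begin{equation}\label{key}
\wh K_{N,a}(z,w)=e^{zw}\sum_{m=0}^{N-1}e^{-\tau}\frac{\tau^m}{m!},
\qquad \tau=(a-z)(a-w).
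\end{equation}
\end{lemma}

\begin{proof}
Define functions $f_m$ on $\Z_+$ by the Taylor expansion\footnote{These are the
normalized Charlier functions. The symmetry in $u$ and $z$ is the classical
self-duality of the Charlier polynomials.}
\[
e^{au+az-uz-a^2/2}=\sum_{m,x\ge0}f_m(x)\frac{u^mz^x}{\sqrt{m!\,x!}} .
\]
Extracting the coefficient of $z^x$, or that of $u^m$, gives
\begin{align}
\sum_mf_m(x)\frac{u^m}{\sqrt{m!}}
&=e^{au-a^2/2}\,\frac{(a-u)^x}{\sqrt{x!}},\label{row}\\
\sum_xf_m(x)\frac{z^x}{\sqrt{x!}}
&=e^{az-a^2/2}\,\frac{(a-z)^m}{\sqrt{m!}}.\label{col}
\end{align}

Multiply two copies of \eqref{row}, in variables $u$ and $v$, and sum over $x$:
\[
\sum_{m,n}\Bigl(\sum_xf_m(x)f_n(x)\Bigr)\frac{u^mv^n}{\sqrt{m!\,n!}}
=e^{a(u+v)-a^2}e^{(a-u)(a-v)}=e^{uv}.
\]
The triple sum converges absolutely, because the Taylor coefficients of
$e^{au}(a-u)^x$ are majorized by those of $e^{au}(a+u)^x$. Hence the $f_m$ are
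orthonormal.

Next, \eqref{row} shows that
\[
f_m(x)=\frac{a^x}{\sqrt{x!}}\,p_m(x),\qquad
p_m(x)=e^{-a^2/2}\sqrt{m!}\,\sum_{j=0}^m\frac{(-1)^ja^{m-2j}}{(m-j)!}\binom xj .
\]
The polynomial $p_m$ has degree exactly $m$, so the $N\times N$ determinant
$\det[p_m(x_i)]$ is a nonzero constant times $\prod_{i<j}(x_i-x_j)$. Thus
\eqref{law} is proportional to $(\det[f_m(x_i)])^2$, and Lemma \ref{det}
applies with $K_{N,a}(x,y)=\sum_{m<N}f_m(x)f_m(y)$.

Finally, multiply two copies of \eqref{col}, in variables $z$ and $w$, and sum
over $m<N$. Since $a(z+w)-a^2=zw-\tau$, the result is \eqref{key}.
\end{proof}

Now fix $z,w\in\R$ and let $N\to\infty$. By assumption
$a^2=N+(s+o(1))\sqrt N$, so
\[
\tau=a^2-a(z+w)+zw=N+(s-z-w+o(1))\sqrt N .
\]
Therefore $\tau\to+\infty$ and $(N-\tau)/\sqrt\tau\to z+w-s$. For large $N$,
the sum in \eqref{key} is $\Prob\{\xi<N\}$, where $\xi$ is a Poisson variable
with mean $\tau$. The central limit theorem says that $(\xi-\tau)/\sqrt\tau$
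converges in law to a standard normal variable as $\tau\to+\infty$. As $\Phi$
is continuous,
\[
\wh K_{N,a}(z,w)
=e^{zw}\,\Prob\Bigl\{\frac{\xi-\tau}{\sqrt\tau}<\frac{N-\tau}{\sqrt\tau}\Bigr\}
\longrightarrow e^{zw}\,\Phi(z+w-s).
\]
The limit is $\wh K_s(z,w)$ by Lemma \ref{herm}, so Lemma \ref{cont} gives
$K_{N,a}(x,y)\to K_s(x,y)$ for all $x,y\in\Z_+$. The correlation functions
$\det[K_{N,a}(y_i,y_j)]$ therefore tend to $\det[K_s(y_i,y_j)]$. By the first
fact in \S1, this proves both the existence of the limit process and the
convergence to it.
\end{proof}

\begin{thebibliography}{BNNS}

\bibitem[AKM]{AKM} Y.~Ameur, N.-G.~Kang and N.~Makarov, \emph{Rescaling Ward
identities in the random normal matrix model}, Constr. Approx. \textbf{50}
(2019), 63--127.

\bibitem[BNNS]{BNNS} D.~Betea, A.~Nazarov, P.~Nikitin and T.~Scrimshaw,
\emph{Limit shapes and fluctuations for $(GL_n,GL_k)$ skew Howe duality},
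arXiv:2408.11419.

\bibitem[Bi]{Bi} P.~Biane, \emph{Approximate factorization and concentration
for characters of symmetric groups}, Internat. Math. Res. Notices (2001),
no.~4, 179--192.

\bibitem[BO1]{BO1} A.~Borodin and G.~Olshanski, \emph{Asymptotics of
Plancherel-type random partitions}, J. Algebra \textbf{313} (2007), 40--60;
arXiv:math/0610240.

\bibitem[BO2]{BO2} A.~Borodin and G.~Olshanski, \emph{The ASEP and
determinantal point processes}, Comm. Math. Phys. \textbf{353} (2017),
853--903; arXiv:1608.01564.

\bibitem[FH]{FH} P.~J.~Forrester and G.~Honner, \emph{Exact statistical
properties of the zeros of complex random polynomials}, J. Phys. A \textbf{32}
(1999), 2961--2981.

\bibitem[HH]{HH} A.~Haimi and H.~Hedenmalm, \emph{The polyanalytic Ginibre
ensembles}, J. Stat. Phys. \textbf{153} (2013), 10--47; arXiv:1106.2975.

\bibitem[Jo]{Jo} K.~Johansson, \emph{Discrete orthogonal polynomial ensembles
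and the Plancherel measure}, Ann. of Math. \textbf{153} (2001), 259--296;
arXiv:math/9906120.

\bibitem[KS]{KS} R.~Koekoek and R.~F.~Swarttouw, \emph{The Askey-scheme of
hypergeometric orthogonal polynomials and its $q$-analogue}, Report 98-17,
Delft University of Technology, 1998.

\bibitem[MR]{MR} F.~Marceca and J.~L.~Romero, \emph{Improved discrepancy for
the planar Coulomb gas at low temperatures}, arXiv:2212.14821.

\end{thebibliography}

\end{document}
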